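\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\mL}{\mathbb{L}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\pc}{p_{\rm c}}
\newcommand{\dc}{d_{\rm c}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Exp}[1]{\langle#1\rangle}
\newcommand{\veee}[1]{|\hskip-1.4pt|\hskip-1.4pt|#1|\hskip-1.4pt|\hskip-1.4pt|}

\title{Critical two-point function for marginally long-range models:
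A proof without the lace expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take self-avoiding walk, percolation or the Ising model on $\Zd$ with couplings
of order $|x|^{-d-2}$, spread out over a large scale $L$. Chen and Sakai
\cite{cs19} proved by the lace expansion that the critical two-point function
is asymptotic to an explicit multiple of $|x|^{2-d}/\log|x|$ for all $d\ge\dc$,
where $\dc=4$ for self-avoiding walk and the Ising model and $\dc=6$ for
percolation.

We give a short proof of their theorem that uses no expansion. It includes the
amplitude, the error term, the infrared bound uniform in $L$, and the case
$d=\dc$. We switch on the couplings in order of length and follow a single
two-sided differential inequality, which comes from classical correlation
inequalities and has the same form for the three models.
\end{abstract}

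\tableofcontents

\section{Introduction and the main results}
\subsection{Introduction}
In high dimensions, the critical two-point function $G_{\pc}(x)$ of
self-avoiding walk, percolation and the Ising model is expected to decay like
the Green function of the underlying random walk. The standard route to such a
statement is the lace expansion \cite{bs85,hhs03,hs90,s07}. It gives a
renewal-type equation whose kernel is an alternating series of model-dependent
coefficients. One bounds every coefficient by diagrams built from the two-point
function, controls the diagrams by a bootstrap argument, and then solves the
equation.

For long-range models, with couplings of order $|x|^{-d-\alpha}$, Chen and
Sakai carried out this program for $\alpha\ne2$ in \cite{cs15} and for
$\alpha=2$ in \cite{cs19}. For $\alpha=2$ they found the decay
$|x|^{2-d}/\log|x|$ in all dimensions $d\ge\dc=2m$, where $m=2$ for
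self-avoiding walk and the Ising model and $m=3$ for percolation. Besides the
three expansions, their proof needs convolution estimates for powers with
logarithms, the application of these to diagrams of every order, and a separate
analysis of the random-walk Green function. The Ising diagrams were later
corrected, and became more involved \cite{s22}. The simplest approach known to
us is that of Liu \cite{liu}, who absorbs the expansion coefficients into the
step distribution, so that the two-point function is exactly a multiple of a
Green function. This shortens the bootstrap, but the expansion and its
diagrammatic estimates remain the input.

Here we prove the theorem of \cite{cs19} without any of this machinery. Let
$J_t$ be the critical coupling truncated at length $tL$, let $G_t$ be its
two-point function, and let $\chi_t=\sum_xG_t(x)$. All we need to know about
the model is that
\begin{align}\label{eq:intro}
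0\le G_t*\dot J_t*G_t-\dot G_t\le\beta_t\,G_t^{*m},&&
\beta_t=\|G_t*\dot J_t*G_t\|_\infty,
\end{align}
where $*$ is convolution and the dot is the $t$-derivative. For a random walk
the first inequality is an equality. The relative deviation from random walk,
per unit of $\log t$, is at most $t\beta_t\chi_t^{m-1}$. Two observations
control it.
\begin{itemize}
\item
The trivial bound $\beta_t\le\chi_t^2\|\dot J_t\|_\infty$ already yields
$\chi_t\asymp t^2$, and makes the deviation $O(L^{-d}t^{\dc-d})$.
\item
The variance of $J_t$ is of order $L^2\log t$. Hence $G_t$ is spread over
distances $tL\sqrt{\log t}$, much longer than the bonds being added. This
improves the trivial bound by a factor $(\log t)^{-3/2}$.
\end{itemize}
The deviation is therefore integrable in $\log t$, even at $d=\dc$. For this
reason \eqref{eq:intro} determines $G_{\pc}(x)$ to leading order.

The argument builds on two recent works. The flow in the truncation length is
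Hutchcroft's real-space renormalization \cite{h25}. He obtains the asymptotics
of $\chi_t$ for percolation with $d>3\alpha$ by a short bootstrap, of which
Lemma~\ref{lem:chi} is a variant, and notes that it adapts to other models. He
also shows how the logarithm at $\alpha=2$ arises in the flow of the second
moment. At $d=6$, $\alpha=2$, his results take the bound of \cite{cs19} as a
hypothesis. The idea of using a pair of inequalities like \eqref{eq:intro} as a
black box, and of comparing with a random walk whose steps are built from a
subcritical two-point function, is taken from Duminil-Copin, Markar, Panis and
Slade \cite{dmps}. They vary the temperature of a finite-range model and obtain
an upper bound $|x|^{2-d+\varepsilon}$ for $d>\dc$. The inequalities themselves
go back to \cite{a82,an84,bff84}. What we add is the logarithmic gain
(Proposition~\ref{prop:gain}) and a two-sided comparison with random walk
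(Lemma~\ref{lem:comp}), which together give exact pointwise asymptotics. For
non-perturbative results on reflection-positive long-range Ising models, see
\cite{p23}.

\subsection{The models and the main results}
\subsubsection{The 1-step distribution}
We write $o$ for the origin, $|\cdot|$ for the Euclidean norm, and
$\veee{x}_r=\frac\pi2(|x|\vee r)$. As in \cite{cs15,cs19}, $D$ is a
$\Zd$-symmetric probability distribution on $\Zd$ (invariant under permutations
and sign changes of the coordinates) that depends on a parameter $L\ge1$. Let
$\hat D(k)=\sum_xD(x)e^{ik\cdot x}$.

\begin{assumption}\label{ass:D}
There is a $c>0$, independent of $L$, such that
\begin{align}\label{eq:Dbd}
c\,\ind{x\ne o}\le L^d\,\veee{\tfrac xL}_1^{d+2}\,D(x)\le\frac1c
\qquad[x\in\Zd].
\end{align}
In addition, there is a $v_2=v_2(L)$ such that, as $|k|\to0$,
\begin{align}\label{eq:Dasy}
1-\hat D(k)=v_2|k|^2\Big(\log\frac1{L|k|}+O(1)\Big).
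\end{align}
\end{assumption}

These are among the hypotheses of \cite{cs19} for $\alpha=2$. We do not use the
others, in particular the bounds on the $n$-step distribution.

\subsubsection{Self-avoiding walk, percolation and the Ising model}
A \emph{coupling} is a summable $\Zd$-symmetric function $J:\Zd\to[0,\infty)$
with $J(o)=0$. For a finite $\Lambda\subset\Zd$ and $x,y\in\Lambda$, define
$G^\Lambda(x,y)$ as follows.
\begin{itemize}
\item
Self-avoiding walk (SAW): it is the sum of $\prod_jJ(\omega_j-\omega_{j-1})$
over the self-avoiding paths $\omega$ in $\Lambda$ from $x$ to $y$. The
zero-step path has weight 1.
\item
Percolation: it is $\mP(x\leftrightarrow y)$, where the bonds
$\{u,v\}\subset\Lambda$ are occupied independently with probability
$1-e^{-J(v-u)}$.
\item
The Ising model: it is $\Exp{\sigma_x\sigma_y}$, where
$\sigma\in\{\pm1\}^\Lambda$ has probability proportional to
$\exp(\sum_{\{u,v\}\subset\Lambda}J(v-u)\sigma_u\sigma_v)$.
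\end{itemize}
Let $G^J(x)=\lim_{\Lambda\uparrow\Zd}G^\Lambda(o,x)$ and
$\chi^J=\sum_xG^J(x)$. The two-point function of \cite{cs19} is $G_p=G^{K_p}$,
where, for $x\ne o$,
\begin{align}\label{eq:Kp}
K_p(x)=
\begin{cases}
pD(x)&[\text{SAW}],\\
-\log(1-pD(x))\quad&[\text{percolation}],\\
\tanh^{-1}(pD(x))&[\text{Ising}].
\end{cases}
\end{align}
The critical point is $\pc=\sup\{p:\chi^{K_p}<\infty\}$.

\subsubsection{The main results}
Let
\begin{align}
\dc=2m,&&
m=\begin{cases}2\quad&[\text{SAW and Ising}],\\3&[\text{percolation}],\end{cases}
&&\gamma_2=\frac{\Gamma(\frac{d-2}2)}{4\pi^{d/2}},&&\epsilon=\frac2{5d}.
\end{align}
The following is the main theorem of \cite{cs19}, with an explicit $\epsilon$.

\begin{theorem}\label{thm:main}
Let $d\ge\dc$ and let $D$ satisfy Assumption~\ref{ass:D}. For each of the three
models there is an $L_0<\infty$ such that, for all $L\ge L_0$ and $x\in\Zd$,
\begin{align}\label{eq:IR}
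G_{\pc}(x)\le\delta_{o,x}
+\frac{O(L^{-2})}{\veee{x}_L^{d-2}\log\veee{\frac xL}_1},
\end{align}
and, as $|x|\to\infty$,
\begin{align}\label{eq:main}
G_{\pc}(x)=\frac1{\pc}\frac{\gamma_2/v_2}{|x|^{d-2}\log|x|}
\bigg(1+\frac{O(1)}{(\log|x|)^\epsilon}\bigg).
\end{align}
The implicit constants do not depend on $L$.
\end{theorem}

We obtain both parts from one estimate, which is uniform in $L$ and does not
require \eqref{eq:Dasy}. Fix $c_0\in(0,1)$. We call a coupling $J$
\emph{admissible} if
\begin{align}\label{eq:adm}
c_0\le L^d\,\veee{\tfrac xL}_1^{d+2}\,J(x)\le\frac1{c_0}\qquad[x\ne o],
\end{align}
and \emph{critical} if $\chi^J=\infty$ while $\chi^{\lambda J}<\infty$ for all
$\lambda\in(0,1)$. The truncated variance of an admissible $J$ satisfies
\begin{align}\label{eq:Vdef}
V(r)=\frac1{2d}\sum_{|y|\le r}|y|^2J(y)\asymp L^2\log\frac rL\qquad[r\ge2L].
\end{align}

\begin{theorem}\label{thm:J}
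Let $d\ge\dc$. There are $L_0,r_0<\infty$ such that the following holds for
every $L\ge L_0$ and every critical admissible $J$. For all $x$ we have
$G^J(x)\le\delta_{o,x}+O(L^{-d})$, and
\begin{align}\label{eq:Jasy}
G^J(x)=\frac{\gamma_2}{V(|x|)\,|x|^{d-2}}
\bigg(1+\frac{O(1)}{(\log\frac{|x|}L)^\epsilon}\bigg)\qquad[|x|\ge r_0L].
\end{align}
\end{theorem}

Here and below, $L_0$, $r_0$, the constants $c,C\in(0,\infty)$, and the
constants implicit in $O$, $\lesssim$ and $\asymp$ depend only on $d$, $c_0$
and the model, unless we say otherwise. We always assume that $d\ge2m$ and that
$L$ is large.

\section{Analysis for the truncated models}
Section~\ref{ss:facts} lists the results we quote. Section~\ref{ss:flow}
derives \eqref{eq:intro}, and from then on the three models are treated as one.
We bound $\chi_t$ in Section~\ref{ss:chi}, compare $G_t$ with a random walk in
Section~\ref{ss:comp}, and prove the logarithmic gain in
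Sections~\ref{ss:gain}--\ref{ss:fourier}.

\subsection{List of known facts}\label{ss:facts}

\begin{proposition}[elementary for SAW and percolation; \cite{g67} for Ising]
\label{prop:mono}
$G^\Lambda(x,y)$ is nonnegative, and nondecreasing in $\Lambda$ and in $J$.
\end{proposition}

Since $G^\Lambda$ is continuous in $J$, it follows that
$G^\Lambda(x,y)\le G^J(y-x)$, and that $G^{J'}\uparrow G^J$ whenever
$J'\uparrow J$ pointwise.

\begin{proposition}[\cite{ms93} for SAW; \cite{an84} for percolation;
\cite{a82,f67} for Ising]\label{prop:pc}
We have $\pc\ge1$. If $\pc\|D\|_\infty<1$, then $\chi^{K_{\pc}}=\infty$.
\end{proposition}

\begin{proposition}[BK and tree-graph inequalities \cite{an84,bk85}]
\label{prop:BK}
For percolation on $\Lambda$, let $A\subset\Lambda$, and set
$G^{\Lambda\setminus A}(v,x)=0$ if $v$ or $x$ is in $A$. Then
\begin{align}
G^\Lambda(v,x)-G^{\Lambda\setminus A}(v,x)
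&\le\sum_{z\in A}G^\Lambda(v,z)\,G^\Lambda(z,x),\\
\mP(o\leftrightarrow u,~o\leftrightarrow z)
&\le\sum_{y\in\Lambda}G^\Lambda(o,y)\,G^\Lambda(y,u)\,G^\Lambda(y,z).
\end{align}
\end{proposition}

\begin{proposition}[Lebowitz' inequality \cite{l74} and Aizenman's tree bound
\cite{a82}]\label{prop:U4}
For the Ising model on $\Lambda$, let
$U_4=\Exp{\sigma_o\sigma_x\sigma_u\sigma_v}
-\Exp{\sigma_o\sigma_x}\Exp{\sigma_u\sigma_v}
-\Exp{\sigma_o\sigma_u}\Exp{\sigma_v\sigma_x}
-\Exp{\sigma_o\sigma_v}\Exp{\sigma_u\sigma_x}$. Then
\begin{align}
0\le-U_4\le2\sum_{z\in\Lambda}
G^\Lambda(o,z)\,G^\Lambda(x,z)\,G^\Lambda(u,z)\,G^\Lambda(v,z).
\end{align}
\end{proposition}

\subsection{The differential inequality}\label{ss:flow}
Until Section~\ref{ss:final} we measure lengths in units of $L$. Thus functions
live on $\mL=L^{-1}\Zd$, and, with $\mT=[-\pi L,\pi L]^d$,
\begin{align}
\hat f(k)=\sum_{x\in\mL}f(x)e^{ik\cdot x},&&
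f(x)=L^{-d}\int_\mT\frac{\dd^dk}{(2\pi)^d}\,\hat f(k)e^{-ik\cdot x}.
\end{align}
Admissibility now reads $J(x)\asymp L^{-d}(1\vee|x|)^{-d-2}$ for $x\ne o$. We
define $V$ by the sum in \eqref{eq:Vdef}, taken over $\mL$, and put
$\ell(r)=1+\log r$. Then
\begin{align}\label{eq:V}
V(s)\asymp\ell(s),&&0\le V(r)-V(s)\lesssim\ell(r/s)\qquad[1\le s\le r].
\end{align}

For an admissible $J$ and $t\ge1$, let
\begin{align}
J_t(x)=J(x)\bigg(1-\Big(\frac{1\vee|x|}t\Big)^{d+2}\bigg)_+,&&
G_t=G^{J_t},&&\chi_t=\|G_t\|_1.
\end{align}
Then $J_1=0$ and $G_1=\delta$, while $J_t\uparrow J$ and $G_t\uparrow G^J$ as
$t\uparrow\infty$. The truncation is chosen to make the right derivative
$\dot J_t$ flat. It is right-continuous in $t$, and
\begin{align}\label{eq:Jdot}
\dot J_t(x)\asymp L^{-d}t^{-d-3}\ind{0<|x|\le t},&&
\|\dot J_t\|_1\asymp t^{-3},&&a_t:=\|J-J_t\|_1\asymp t^{-2}.
\end{align}
Let $\psi_t(k)=\hat J_t(0)-\hat J_t(k)=\sum_xJ_t(x)(1-\cos k\cdot x)$. We have
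\begin{align}
\dot\psi_t(k)&\asymp t^{-1}(t^{-2}\wedge|k|^2)&&[k\in\mT],\label{eq:psidot}\\
\psi_t(k)&=\big(V(t)+O(1)\big)|k|^2&&[|k|\le1/t].\label{eq:psi}
\end{align}
The upper bound in \eqref{eq:psidot} is immediate from \eqref{eq:Jdot}. For the
lower bound, keep only the cube $\|x\|_\infty\le t/\sqrt d$, over which the sum
of $\cos k\cdot x$ is a product of Dirichlet kernels. Equation \eqref{eq:psi}
follows from Taylor's theorem and $\Zd$-symmetry, because
$\sum_{|x|\le t}|x|^4J(x)\lesssim t^2$ and
$\sum_{|x|\le t}|x|^2(J-J_t)(x)\lesssim1$.

\begin{lemma}\label{lem:diff}
Let $\beta_t=\|G_t*\dot J_t*G_t\|_\infty$. As long as $\chi_t<\infty$, the map
$t\mapsto G_t$ is locally Lipschitz in $\ell^1$, and, for almost every $t$,
\begin{align}\label{eq:diff}
\dot G_t=G_t*\dot J_t*G_t-E_t,&&0\le E_t\le\beta_t\,G_t^{*m}.
\end{align}
\end{lemma}

\begin{proof}
Fix $x$ and a finite $\Lambda$, and drop the subscript $t$. We claim that
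\begin{align}\label{eq:finite}
\frac{\dd}{\dd t}G^\Lambda(o,x)=\sum_{u,v\in\Lambda}\dot J(v-u)
\Big(G^\Lambda(o,u)\,G^\Lambda(v,x)-\eta(u,v)\Big),
\end{align}
where the sum is over ordered pairs and
\begin{align}\label{eq:eta}
0\le\eta(u,v)\le
\begin{cases}
\sum_zG(z)G(u-z)G(z-v)G(x-z)&[m=2],\\[3pt]
\sum_{y,z}G(y)G(u-y)G(z-y)G(z-v)G(x-z)\quad&[m=3].
\end{cases}
\end{align}

For SAW, differentiation marks a step $(u,v)$ and leaves two disjoint
self-avoiding paths, from $o$ to $u$ and from $v$ to $x$. So $\eta(u,v)$ is the
weight of the pairs of such paths that do share a vertex $z$. Cutting both
paths at $z$ gives \eqref{eq:eta}.

For the Ising model, the derivative of $G^\Lambda(o,x)$ with respect to the
coupling of the bond $\{u,v\}$ is
$G^\Lambda(o,u)G^\Lambda(v,x)+G^\Lambda(o,v)G^\Lambda(u,x)+U_4$. So
$\eta=-U_4/2$, and Proposition~\ref{prop:U4} applies.

For percolation, Russo's formula says that this derivative is the probability
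that $\{u,v\}$ is vacant and pivotal. That is
$\mP(o\leftrightarrow u,\,v\leftrightarrow x,\,u\not\leftrightarrow v)$ plus
the same term with $u$ and $v$ exchanged. Conditioning on the cluster $A$ of
$o$, we get \eqref{eq:finite} with
$\eta(u,v)=\mE[\ind{u\in A}(G^\Lambda(v,x)-G^{\Lambda\setminus A}(v,x))]$. The
two inequalities of Proposition~\ref{prop:BK} give \eqref{eq:eta}.

In each case, summing \eqref{eq:eta} against $\dot J(v-u)$ produces one factor
$G*\dot J*G$, so that $\sum_{u,v}\dot J(v-u)\eta(u,v)\le\beta\,G^{*m}(x)$. Now
integrate \eqref{eq:finite} over $[s,t]$ and let $\Lambda\uparrow\mL$. By
monotone convergence,
\begin{align}
0\le\int_s^tG_r*\dot J_r*G_r\,\dd r-(G_t-G_s)
\le\int_s^t\beta_r\,G_r^{*m}\,\dd r.
\end{align}
Both integrands are locally bounded in $\ell^1$, and the lemma follows.
\end{proof}

In particular, $\beta_t$ is right-continuous, and \eqref{eq:diff} may be
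Fourier transformed. All derivatives below are understood almost everywhere.

\subsection{Bounds on the susceptibility}\label{ss:chi}
Summing \eqref{eq:diff} over $x$, we get
\begin{align}\label{eq:chiODE}
\frac{\dd}{\dd t}\frac1{\chi_t}=-\|\dot J_t\|_1+\frac{\hat E_t(0)}{\chi_t^2},&&
0\le\frac{\hat E_t(0)}{\chi_t^2}\le\beta_t\chi_t^{m-2}.
\end{align}

\begin{lemma}\label{lem:chi}
Let $J$ be admissible. If $\chi^J<\infty$, then $\chi_ta_t\le2$ for all
$t\ge1$, and in particular $\|J\|_1=a_1\le2$. If $J$ is critical, then
$1\le\chi_ta_t\le2$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Let $\chi^J<\infty$. Then $\chi_ta_t$ is continuous and tends to 0. If it ever
exceeds 2, there is a last time $T$ at which it equals 2. For $t\ge T$ we have
$\chi_t\lesssim t^2$. Hence, by \eqref{eq:Jdot},
\begin{align}
\beta_t\chi_t^{m-2}\le\chi_t^m\|\dot J_t\|_\infty
\le CL^{-d}t^{2m-d}\|\dot J_t\|_1\le\tfrac13\|\dot J_t\|_1,
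\end{align}
because $d\ge2m$ and $L$ is large. Integrating \eqref{eq:chiODE} over
$[T,\infty)$ gives $1/\chi_T\ge\frac23a_T$, a contradiction.

Let $J$ be critical. We apply the above to $\lambda J$ (with $c_0/2$ for $c_0$)
and let $\lambda\uparrow1$ to get $\chi_ta_t\le2$. Since $1/\chi_t\to0$,
integrating \eqref{eq:chiODE} over $[t,\infty)$ gives $1/\chi_t\le a_t$.
\end{proof}

From now until Section~\ref{ss:final}, $J$ is admissible and critical. By
Lemma~\ref{lem:chi} and $\beta_t\le\chi_t^2\|\dot J_t\|_\infty$,
\begin{align}\label{eq:trivial}
\chi_t\asymp t^2,&&\beta_t\lesssim L^{-d}t^{1-d},&&
\beta_t\chi_t^{m-1}\lesssim L^{-d}t^{-1}.
\end{align}

\subsection{Comparison with a random walk}\label{ss:comp}
Suppose that the bonds added between times $s$ and $t$ caused no interaction.
Then $G_t$ would be equal to
\begin{align}\label{eq:R}
R=R_{s,t}=\sum_{n=0}^\infty G_s*P^{*n},
\qquad\text{where}\quad P=W*G_s,\quad W=J_t-J_s.
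\end{align}
Let $\kappa=1/\chi_s-\|W\|_1$. If $\kappa>0$, then $\|P\|_1<1$,
$\|R\|_1=1/\kappa$ and $\hat R=\hat G_s/(1-\hat W\hat G_s)$.

\begin{lemma}\label{lem:comp}
If $1\le s\le t$ and $\kappa>0$, then
\begin{align}\label{eq:comp}
0\le R-G_t\le\bigg(\int_s^t\beta_r\,\dd r\bigg)R^{*m}.
\end{align}
\end{lemma}

\begin{proof}
We interpolate between $R_{s,t}=R$ and $R_{t,t}=G_t$. By \eqref{eq:chiODE},
$1/\chi_r-\|J_t-J_r\|_1$ is nondecreasing in $r$, so it is at least $\kappa$ on
$[s,t]$. Therefore $U_r=\sum_{n\ge0}((J_t-J_r)*G_r)^{*n}$ converges in
$\ell^1$, uniformly in $r\in[s,t]$, and $R_{r,t}=G_r*U_r$. By \eqref{eq:diff},
\begin{align}
\partial_r\hat R_{r,t}
=\partial_r\frac{\hat G_r}{1-(\hat J_t-\hat J_r)\hat G_r}
=\frac{\partial_r\hat G_r-\hat G_r^2\,\partial_r\hat J_r}
{(1-(\hat J_t-\hat J_r)\hat G_r)^2}=-\hat E_r\hat U_r^2.
\end{align}
Thus $\partial_rR_{r,t}=-E_r*U_r^{*2}\le0$, so that $G_r\le R_{r,t}\le R$. It
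remains to note that
$E_r*U_r^{*2}\le\beta_rG_r^{*(m-2)}*R_{r,t}^{*2}\le\beta_rR^{*m}$, and to
integrate over $r$.
\end{proof}

\subsection{The logarithmic gain}\label{ss:gain}

\begin{proposition}\label{prop:gain}
For all $t\ge1$, we have $\beta_t\lesssim L^{-d}t^{1-d}\ell(t)^{-3/2}$.
\end{proposition}

The proof is an induction in $t$, with the hypothesis
\begin{align}\label{eq:H}
{\rm H}(t):\qquad\beta_r\le r^{1-d}\ell(r)^{-3/2}\quad\text{for all }r\in[1,t).
\end{align}
Since $d\ge2m$, this hypothesis implies
\begin{align}\label{eq:rate}
\beta_r\chi_r^{m-1}\lesssim r^{-1}\ell(r)^{-3/2}\qquad[1\le r<t],
\end{align}
and the integral of the right-hand side over $[r,\infty)$ is $2\ell(r)^{-1/2}$.
We use the following lemma, which is proved in Section~\ref{ss:fourier}.

\begin{lemma}\label{lem:fourier}
There are constants $s_0$ and $c$ with the following property. Let
$s_0\le s\le t\le s\ell(s)^{5/8}$ and assume ${\rm H}(t)$. Then
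$\kappa\asymp t^{-2}$. For $k\in\mT$, let $\zeta=\chi_sV(s)|k|^2$. If
$\zeta\le\frac12$, then
\begin{align}\label{eq:low}
\frac{\chi_s}{\hat G_s(k)}=1+\zeta\big(1+O(\ell(s)^{-1/2})\big),&&
\frac{\chi_s}{\hat R(k)}=\kappa\chi_s+\zeta\big(1+O(\ell(s)^{-1/2})\big),
\end{align}
where both $O$ terms are at most $\frac1{10}$ in absolute value. If
$\zeta>\frac12$, then
\begin{align}\label{eq:high}
|\hat G_s(k)|\le(1-c)\chi_s,&&|\hat R(k)|\le\chi_s/c.
\end{align}
\end{lemma}

We also use Esseen's concentration inequality \cite{e68}: for a summable
$f\ge0$ on $\mL$,
\begin{align}\label{eq:esseen}
\sup_x\sum_{|y|\le t}f(x+y)\lesssim t^d\int_{|k|\le1/t}|\hat f(k)|\,\dd^dk.
\end{align}
(Bound $\ind{|y|\le t}$ by $g(y/t)$, where $g\ge0$ has a bounded Fourier
transform supported in the unit ball of $\Rd$.)

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
We first show that ${\rm H}(t)$ implies the asserted bound at time $t$. For $t$
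below any fixed constant this follows from \eqref{eq:trivial}. For larger $t$,
let $s=t/\sqrt{\ell(t)}$. Lemma~\ref{lem:fourier} applies, with
$V(s)\asymp\ell(t)$ and $\chi_s\asymp t^2/\ell(t)$. In both of its cases we
get, for $|k|\le1/t$,
\begin{align}
\hat R(k)^2\lesssim\big(t^{-2}+\ell(t)|k|^2\big)^{-2}
\le t\,\ell(t)^{-3/2}|k|^{-3}.
\end{align}
By Lemma~\ref{lem:comp}, $G_t\le R$. So \eqref{eq:Jdot}, \eqref{eq:esseen} and
$d>3$ yield
\begin{align}\label{eq:improved}
\beta_t\le\|\dot J_t*R^{*2}\|_\infty
\lesssim L^{-d}t^{-3}\int_{|k|\le1/t}\hat R(k)^2\,\dd^dk
\lesssim L^{-d}t^{1-d}\ell(t)^{-3/2}.
\end{align}

Let $T$ be the supremum of the $t$ for which ${\rm H}(t)$ holds. If
$T<\infty$, then ${\rm H}(T)$ holds, and so
$\beta_T\le\frac12T^{1-d}\ell(T)^{-3/2}$ for large $L$. By right-continuity the
hypothesis then extends beyond $T$, which is impossible. Hence ${\rm H}(t)$,
and with it the asserted bound, holds for all $t$.
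\end{proof}

\subsection{Proof of Lemma~\ref{lem:fourier}}\label{ss:fourier}
By \eqref{eq:chiODE} and \eqref{eq:rate},
\begin{align}
0\le\frac1{\chi_t}-\kappa=\int_s^t\frac{\hat E_r(0)}{\chi_r^2}\,\dd r
\lesssim s^{-2}\ell(s)^{-3/2}\le t^{-2}\ell(s)^{-1/4}.
\end{align}
Thus $\kappa\asymp t^{-2}$ if $s_0$ is large.

Fix $k\in\mT$ and let $\phi_r=\hat G_r(k)/\chi_r\in[-1,1]$, so that $\phi_1=1$.
Let $\tau\le\infty$ be the first time at which $\phi_r=\frac12$. We treat the
times after and before $\tau$ in turn.

\paragraph{After $\tau$.}
By \eqref{eq:diff},
\begin{align}
\dot\phi_r=\chi_r\Big(\phi_r^2\,\partial_r\hat J_r(k)-\phi_r\|\dot J_r\|_1\Big)
+\frac{\phi_r\hat E_r(0)-\hat E_r(k)}{\chi_r}.
\end{align}
The last term is $O(L^{-d})/r$ by \eqref{eq:trivial}, whereas
$\chi_r\|\dot J_r\|_1\asymp1/r$. Whenever $|\phi_r|\in[\frac12,\frac34]$, the
derivative of $|\phi_r|$ is therefore at most
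$-\frac3{16}\chi_r\|\dot J_r\|_1+O(L^{-d})/r<0$. Hence $|\phi_r|\le\frac12$ for
all $r\ge\tau$.

\paragraph{Before $\tau$.}
For $r\le\tau\wedge s$, let $\Delta_r=1/\hat G_r(k)-1/\chi_r\ge0$, so that
$1/\phi_r=1+\chi_r\Delta_r$. By \eqref{eq:diff},
\begin{align}\label{eq:Delta}
\dot\Delta_r=\dot\psi_r(k)-\frac{\hat E_r(0)-\hat E_r(k)}{\hat G_r(k)^2}
+\hat E_r(0)\bigg(\frac1{\hat G_r(k)^2}-\frac1{\chi_r^2}\bigg).
\end{align}
Since $1-\cos k\cdot x\ge0$, the pointwise bounds on $E_r$ give
\begin{align}
0\le\hat E_r(0)-\hat E_r(k)\le\beta_r\chi_r^m(1-\phi_r^m).
\end{align}
As $\phi_r\ge\frac12$, the last two terms of \eqref{eq:Delta} are both
$O(\beta_r\chi_r^{m-2}(1-\phi_r))$, and $1-\phi_r\le\chi_r\Delta_r$. By
\eqref{eq:rate}, we conclude that $\dot\Delta_r=\dot\psi_r(k)+\theta_r\Delta_r$
with $|\theta_r|\lesssim r^{-1}\ell(r)^{-3/2}$. Since $\Delta_1=0$,
\begin{align}
\Delta_r=\int_1^r\dot\psi_{r'}(k)\exp\bigg(\int_{r'}^r\theta\bigg)\dd r',&&
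\bigg|\int_{r'}^r\theta\bigg|\lesssim\ell(r')^{-1/2}.
\end{align}
Together with \eqref{eq:psidot}, this shows that
\begin{align}\label{eq:Deltabd}
\Delta_r\gtrsim(r^{-2}\wedge|k|^2)\log r,&&
\Delta_r=\psi_r(k)+O\big(\ell(r)^{1/2}|k|^2\big).
\end{align}

\paragraph{Conclusion.}
Let $\zeta\le\frac12$. For large $s_0$ this implies $|k|\le1/s$. By
\eqref{eq:Deltabd}, $\psi_r\le\psi_s$ and \eqref{eq:psi}, we have
$\chi_r\Delta_r\le\zeta(1+O(\ell(s)^{-1/2}))<1$ for all $r\le\tau\wedge s$.
Hence $\tau>s$, and \eqref{eq:Deltabd} at $r=s$ is the first formula in
\eqref{eq:low}. The second follows from
\begin{align}
\frac1{\hat R(k)}=\frac1{\hat G_s(k)}-\hat W(k)
=\kappa+\Delta_s+\psi_t(k)-\psi_s(k),
\end{align}
because $0\le\psi_t(k)-\psi_s(k)\lesssim|k|^2\log\ell(s)$ by \eqref{eq:psidot}.

Let $\zeta>\frac12$, so that $|k|^2\gtrsim s^{-2}/\ell(s)$. If $\tau\le s$, then
$|\phi_s|\le\frac12$. If $\tau>s$, then $\chi_s\Delta_s\gtrsim1$ by
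\eqref{eq:Deltabd}. In either case $|\phi_s|\le1-c$. Since
$\chi_s\|W\|_1<1$, we also have $|\hat P(k)|\le1-c$, and \eqref{eq:high}
follows.\qed

\section{Analysis for the two-point function}
In Section~\ref{ss:J} we prove Theorem~\ref{thm:J}, using an asymptotic formula
for $R$. That formula is proved in Section~\ref{ss:green}, with the help of an
exponential-moment bound from Section~\ref{ss:exp}. In Section~\ref{ss:final}
we deduce Theorem~\ref{thm:main}. Recall that ${\rm H}(t)$ is now known for all
$t$.

\subsection{Proof of Theorem~\ref{thm:J}}\label{ss:J}
By \eqref{eq:diff} and Proposition~\ref{prop:gain},
\begin{align}\label{eq:tail}
0\le G^J(x)-G_t(x)\le\int_t^\infty\beta_r\,\dd r
\lesssim L^{-d}t^{2-d}\ell(t)^{-3/2}.
\end{align}
Taking $t=1$ gives $G^J(x)\le\delta_{o,x}+O(L^{-d})$.

Now fix $x\in\mL$ with $|x|\ge r_0$, and set
\begin{align}\label{eq:scales}
\ell=\ell(|x|),&&N=\lceil\ell^{1/5}\rceil,&&t_+=\frac{|x|}{N^{1/d}},&&
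s=\frac{t_+}{\sqrt{N\ell}},&&t_-=N^{3/2}s.
\end{align}
The point of this choice is that $N$ steps of the walk $P$ cover a distance of
order $t_+$, slightly less than $|x|$. We have $\ell(s)=\ell-O(\log\ell)$. If
$r_0$ is large, then $s_0\le s\le t_-\le t_+\le s\ell(s)^{5/8}$. So
Lemmas~\ref{lem:comp} and \ref{lem:fourier} apply to $R_{s,t}$ for $t=t_\pm$.

\begin{lemma}\label{lem:green}
For $t=t_\pm$ and all $y\in\mL$ with $|y|\ge\frac13|x|$,
\begin{align}\label{eq:green}
R_{s,t}(y)=\frac{L^{-d}}{V(s)}
\Big(\gamma_2|y|^{2-d}+O\big(|x|^{2-d}N^{-2/d}\big)\Big).
\end{align}
\end{lemma}

For the upper bound on $G^J(x)$ we use $t_+$. By \eqref{eq:tail} and
Lemma~\ref{lem:comp},
\begin{align}\label{eq:upper}
G^J(x)-R_{s,t_+}(x)\lesssim L^{-d}t_+^{2-d}\ell^{-3/2}
\lesssim L^{-d}\frac{|x|^{2-d}}\ell\,N^{-2/d},
\end{align}
where we used $N\lesssim\ell^{1/2}$.

For the lower bound we use $t_-$, and write $R=R_{s,t_-}$. If $m\le3$ vectors
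add up to $x$, then one of them has length at least $\frac13|x|$. By
Lemma~\ref{lem:green} and $\|R\|_1\asymp t_-^2$,
\begin{align}
R^{*m}(x)\le m\|R\|_1^{m-1}\sup_{|y|\ge|x|/3}R(y)
\lesssim t_-^{2m-2}L^{-d}\frac{|x|^{2-d}}\ell.
\end{align}
Also, $\int_s^\infty\beta_r\,\dd r\lesssim s^{2-2m}\ell^{-3/2}$, and
$(t_-/s)^{2m-2}\ell^{-3/2}\le N^6\ell^{-3/2}\lesssim1/N$. Since
$G^J\ge G_{t_-}$, Lemma~\ref{lem:comp} gives
\begin{align}\label{eq:lower}
R_{s,t_-}(x)-G^J(x)\lesssim L^{-d}\frac{|x|^{2-d}}\ell\,N^{-1}.
\end{align}

Finally, $V(s)\asymp\ell$ and $V(|x|)-V(s)=O(\log\ell)$ by \eqref{eq:V}, and
$N^{-2/d}\le\ell^{-\epsilon}$. Combining \eqref{eq:green}, \eqref{eq:upper} and
\eqref{eq:lower}, we obtain
\begin{align}
G^J(x)=\frac{\gamma_2L^{-d}}{V(|x|)\,|x|^{d-2}}\big(1+O(\ell^{-\epsilon})\big).
\end{align}
In the original units this is \eqref{eq:Jasy}.\qed

\subsection{Bound on the exponential moments}\label{ss:exp}
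For $\lambda>0$, let $M(f)=\sum_zf(z)e^{\lambda z_1}$. Then
$M(f*g)=M(f)M(g)$, and $M(f)=\sum_zf(z)\cosh(\lambda z_1)$ if $f$ is symmetric.

\begin{lemma}\label{lem:exp}
There is a $c_1\in(0,1]$ such that, if $t\ge1$ and
$\lambda t\sqrt{\ell(t)}\le c_1$, then
\begin{align}\label{eq:exp}
M(G_t)\le\chi_t\big(1+O(\lambda^2t^2\ell(t))\big).
\end{align}
\end{lemma}

\begin{proof}
We repeat the computation \eqref{eq:Delta} at an imaginary frequency. As long
as $r\le t$ and $M(G_r)<\infty$, let $\Delta_r=1/\chi_r-1/M(G_r)\ge0$. Using
\eqref{eq:diff}, $M(E_r)\ge\hat E_r(0)$ and $\lambda r\le1$, we get
\begin{align}
\dot\Delta_r\le M(\dot J_r)-\|\dot J_r\|_1
+\hat E_r(0)\bigg(\frac1{\chi_r^2}-\frac1{M(G_r)^2}\bigg)
\le\frac{C\lambda^2}r+2\beta_r\chi_r^{m-1}\Delta_r.
\end{align}
By \eqref{eq:rate} and Gr\"onwall's inequality,
$\chi_r\Delta_r\lesssim\lambda^2r^2\ell(r)$. This is at most $\frac12$ if $c_1$
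is small. Since $M(G_r)=\chi_r/(1-\chi_r\Delta_r)$, we obtain \eqref{eq:exp} at
time $r$, and also $M(G_r)\le2\chi_r$.

It remains to see that $M(G_r)$ stays finite up to time $t$. If
$M(G_r)<\infty$, then $M(G_r)M(J_{r'}-J_r)<1$ for $r'$ slightly larger than
$r$, and so $M(G_{r'})\le M(R_{r,r'})<\infty$ by Lemma~\ref{lem:comp}. On the
other hand, the bound $M(G_r)\le2\chi_r$ passes to increasing limits of $r$ by
monotone convergence. Thus the set of $r\in[1,t]$ with $M(G_r)<\infty$ is both
open and closed, and it contains 1.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:green}}\label{ss:green}
Call a quantity \emph{negligible} if it is $O(L^{-d}s^{2-d}N^{-q})$ for every
$q$, with a constant that may depend on $q$. Since $|x|/s\le\ell\le N^5$,
negligible quantities fit into the error term of \eqref{eq:green}. We write
\begin{align}\label{eq:split}
R=\sum_{n=0}^{N-1}G_s*P^{*n}+P^{*N}*R,
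\end{align}
and note that $\|W\|_1\lesssim s^{-2}$ and
$\|W\|_\infty\lesssim L^{-d}s^{-d-2}$ by \eqref{eq:Jdot}.

\paragraph{The first $N$ terms.}
By symmetry we may assume that $y_1\ge|y|/\sqrt d\ge c|x|$. If $f,g,h\ge0$ and
$g$ is supported in $\{|z|\le1/\lambda\}$, then
\begin{align}\label{eq:cheb}
(f*g*h)(y)\le e^{1-c\lambda|x|}\,M(f)\,\|g\|_\infty\,M(h).
\end{align}
For $n=0$, we use $G_s(y)\le\int_1^s(G_r*\dot J_r*G_r)(y)\,\dd r$, and apply
\eqref{eq:cheb} and Lemma~\ref{lem:exp} with $\lambda=c_1/(r\sqrt\ell)$. For
every $q>d-2$, this gives
\begin{align}
G_s(y)\lesssim L^{-d}\int_1^sr^{1-d}e^{-cc_1|x|/(r\sqrt\ell)}\,\dd r
\le C_qL^{-d}s^{2-d}\bigg(\frac{s\sqrt\ell}{|x|}\bigg)^q.
\end{align}
This is negligible, because $s\sqrt\ell/|x|\le N^{-1/2}$.

For $1\le n<N$, we take $\lambda=1/t_+$, so that $\lambda^2s^2\ell=1/N$. Then
$M(G_s)\le\chi_s(1+C/N)$ by Lemma~\ref{lem:exp}, and
$M(W)\le\|W\|_1+C\lambda^2V(t)\le(1+C/N)/\chi_s$. Hence
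$M(P)^{n-1}\le(1+C/N)^{2N}\lesssim1$. By \eqref{eq:cheb} with $g=W$,
\begin{align}
(G_s*P^{*n})(y)\lesssim e^{-cN^{1/d}}\chi_s^2\|W\|_\infty
\lesssim L^{-d}s^{2-d}e^{-cN^{1/d}}.
\end{align}
So the sum over $n$ in \eqref{eq:split} is negligible at $y$.

\paragraph{The last term: high frequencies.}
We have
\begin{align}\label{eq:inversion}
(P^{*N}*R)(y)=L^{-d}\int_\mT\frac{\dd^dk}{(2\pi)^d}\,
e^{-ik\cdot y}\hat P(k)^N\hat R(k).
\end{align}
Recall that $\zeta=\chi_sV(s)|k|^2$ and $\chi_s\|W\|_1<1$. If $\zeta>\frac12$,
then $|\hat P^N\hat R|\lesssim(1-c)^N\chi_s^3\hat W^2$ by \eqref{eq:high}. By
Parseval's identity, this region contributes at most a multiple of
\begin{align}
(1-c)^N\chi_s^3\|W\|_1\|W\|_\infty\lesssim L^{-d}s^{2-d}(1-c)^N,
\end{align}
which is negligible.

\paragraph{The last term: low frequencies.}
Let $\zeta\le\frac12$. We use \eqref{eq:low}, with
$\kappa\chi_s\asymp(s/t)^2\le N^{-3}$ and $\ell(s)^{-1/2}\lesssim1/N$. It gives
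$|\hat P|\le\hat G_s/\chi_s\le e^{-\zeta/2}$ and
\begin{align}
\hat P=1-\hat G_s/\hat R=e^{-\zeta}+O(N^{-3}+\zeta/N+\zeta^2).
\end{align}
Therefore
\begin{align}\label{eq:PN}
|\hat P^N-e^{-N\zeta}|\le N|\hat P-e^{-\zeta}|\,e^{-(N-1)\zeta/2}
\lesssim\frac{e^{-N\zeta/3}}N.
\end{align}
It also gives $0<\hat R\lesssim\chi_s/\zeta$ and
\begin{align}\label{eq:Rhat}
\Big|\hat R-\frac{\chi_s}\zeta\Big|
\lesssim\frac{\chi_s}\zeta\bigg(\frac1N+\Big(1\wedge\frac1{N^3\zeta}\Big)\bigg)
\le\frac{\chi_s}{N\zeta}\bigg(1+\frac1{\sqrt{N\zeta}}\bigg).
\end{align}
Let $\rho^2=N\chi_sV(s)$, so that $N\zeta=\rho^2|k|^2$ and $\rho\asymp t_+$. By
\eqref{eq:PN}--\eqref{eq:Rhat},
\begin{align}
\bigg|\hat P^N\hat R-\frac{e^{-\rho^2|k|^2}}{V(s)|k|^2}\bigg|
\lesssim\frac{e^{-\rho^2|k|^2/3}}{NV(s)|k|^2}\bigg(1+\frac1{\rho|k|}\bigg).
\end{align}
Since $d>3$, the integral of the right-hand side over $\Rd$ is of order
$\rho^{2-d}/(NV(s))\asymp|x|^{2-d}N^{-2/d}/V(s)$, as allowed in
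\eqref{eq:green}.

We may thus replace $\hat P^N\hat R$ in \eqref{eq:inversion} by
$e^{-\rho^2|k|^2}/(V(s)|k|^2)$ on $\{\zeta\le\frac12\}$. Extending the integral
to $\Rd$ costs $O(L^{-d}\rho^{2-d}e^{-N/4})$, which is negligible. What remains
is $L^{-d}/V(s)$ times
\begin{align}
\int_{\Rd}\frac{\dd^dk}{(2\pi)^d}\frac{e^{-ik\cdot y-\rho^2|k|^2}}{|k|^2}
=\int_{\rho^2}^\infty\frac{e^{-|y|^2/(4w)}}{(4\pi w)^{d/2}}\,\dd w
=\gamma_2|y|^{2-d}+O(\rho^2|y|^{-d}).
\end{align}
Here we used that the $w$-integrand is $O(|y|^{-d})$ and that its integral over
$(0,\infty)$ is $\gamma_2|y|^{2-d}$. Since
$\rho^2|y|^{-d}\lesssim|x|^{2-d}N^{-2/d}$, this proves \eqref{eq:green}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:final}
We return to the lattice $\Zd$. By \eqref{eq:Dbd} and \eqref{eq:Kp}, for
$p\in[1,4]$ and large $L$,
\begin{align}\label{eq:KD}
0\le K_p(x)-pD(x)\lesssim D(x)^2\qquad[x\ne o].
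\end{align}
So these couplings are admissible, with a $c_0$ that is independent of $p$ and
$L$. If moreover $p<\pc$, then Lemma~\ref{lem:chi} gives
$p(1-D(o))\le\|K_p\|_1\le2$, and hence $p\le3$. With
Proposition~\ref{prop:pc}, this shows that $1\le\pc\le3$, so $J=K_{\pc}$ is
admissible and $\chi^J=\infty$. As $p\uparrow\pc$, the ratio $K_p(x)/J(x)$
tends to 1 uniformly in $x\ne o$. Thus each $\lambda J$ with $\lambda<1$ lies
below some $K_p$ with $p<\pc$, and $J$ is critical.

Theorem~\ref{thm:J} therefore applies to $G_{\pc}=G^J$. Its first bound gives
\eqref{eq:IR} for $|x|<r_0L$, and \eqref{eq:Jasy} with \eqref{eq:Vdef} gives
\eqref{eq:IR} for $|x|\ge r_0L$.

To prove \eqref{eq:main}, we identify $V$. Let $|k|=1/r$ with $r\ge L$. By
\eqref{eq:psi} and $a_t\asymp t^{-2}$, rewritten in the original units, and by
\eqref{eq:KD},
\begin{align}
V(r)=r^2\big(\hat J(0)-\hat J(k)\big)+O(L^2)
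=\pc\,r^2\big(1-\hat D(k)\big)+O(L^2).
\end{align}
By \eqref{eq:Dasy}, the difference $V(r)-\pc v_2\log r$ stays bounded as
$r\to\infty$ with $L$ fixed. In particular $v_2>0$, by \eqref{eq:Vdef}. For all
sufficiently large $|x|$, depending on $L$, we then have
\begin{align}
\bigg|\frac{\pc v_2\log|x|}{V(|x|)}-1\bigg|\le\frac1{(\log|x|)^\epsilon},&&
\log\frac{|x|}L\ge\frac12\log|x|.
\end{align}
Substituting these in \eqref{eq:Jasy} gives \eqref{eq:main}, with a constant
independent of $L$.\qed

\begin{remark}
For the Ising model one may prefer to fix the spin-spin coupling and vary the
temperature, so that $D$ depends on $p$. The proof is the same, provided that
\eqref{eq:Dbd} holds uniformly in $p\le4$ and \eqref{eq:Dasy} holds at $\pc$.
In that case the couplings $K_p$ are multiples of one another, and the
criticality of $K_{\pc}$ is immediate.
\end{remark}

\end{document}
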